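\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\esssup}{\mathop{\rm ess\,sup}}
\newcommand{\essinf}{\mathop{\rm ess\,inf}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1} --- }{$\;\;\Box$\par\medskip}

\title{Autonomous Integral Functionals\\ with Locally Unbounded Integrands:\\
the Weakest Upper Bound for Lipschitz Regularity,\\
Optimal Constants, and Hamilton-Jacobi Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimizers of a finite, autonomous, superlinear Borel Lagrangian are known to be
Lipschitz continuous when the Lagrangian is locally bounded near zero velocity.
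We show that it is enough to bound its convex envelope in the velocity, and only
for almost every position. In $\R^n$, for instance, bounds at $n+1$ fixed
velocities suffice. We then determine all the upper bounds on the Lagrangian that
force Lipschitz regularity: they are exactly those whose Ma\~n\'e potential is
locally controlled by the Euclidean distance. The same method gives a
DuBois-Reymond inequality, the best Lipschitz constant under two-sided radial
bounds, and the local Lipschitz continuity of the value function of the Bolza
problem.
\end{abstract}

\section{Introduction}

We consider the autonomous Lagrange problem
\begin{equation}\label{P}
\min\left\{\int_a^b L(y(t),y'(t))\,dt \;\Big|\; y\in W^{1,1}(a,b;\R^n),\
y(a)=x_a,\ y(b)=x_b\right\},
\end{equation}
where $L\colon\R^n\times\R^n\to[0,+\infty]$ is a Borel function. A {\em minimizer
of $L$} is a solution of (\ref{P}), for some interval and some boundary data,
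whose integral is finite. We call $L$ {\em finite} if it does not take the value
$+\infty$, and {\em superlinear} if there is $\Theta\colon\R^n\to\R_+$ with
\begin{equation}\label{super}
\forall\,(x,u),\ \ L(x,u)\ge\Theta(u),\qquad
\lim_{|u|\to\infty}\frac{\Theta(u)}{|u|}=+\infty .
\end{equation}

Dal Maso and Frankowska proved in \cite[Theorem 2.1]{DMF} that the minimizers of
a finite superlinear Lagrangian are Lipschitz continuous if, for every
$x_0\in\R^n$,
\begin{equation}\label{old}
\exists\,M,r>0,\quad L(x,u)\le M\ \text{ for all }x\in B(x_0,r)\text{ and all }
u\in B(0,r),
\end{equation}
where $B(x_0,r)$ denotes a closed ball. Their theorem removed the convexity
assumption of Ambrosio, Ascenzi, and Buttazzo \cite{AAB}, and belongs to a line
of results that goes back to Tonelli and to Clarke and Vinter \cite{CV}. Some
upper bound is needed. If $n=1$ and $L(x,u)=u^2+|x|^{-1}$, with $L(0,u)=u^2$,
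then $y(t)=(3t/2)^{2/3}$ is a minimizer on $[0,1]$, because it gives equality in
$u^2+|x|^{-1}\ge2u|x|^{-1/2}$.

Later work has mainly weakened (\ref{super}). Building on Clarke \cite{Cl} and
Cellina \cite{Ce}, Mariconda and Treu \cite{MT}, Bettiol and Mariconda
\cite{BM,BM2}, and Mariconda \cite{Ma} replaced it by conditions on a nonsmooth
version of $L-\langle\nabla_uL,u\rangle$. The last three papers also treat
time-dependent problems. In the superlinear case these conditions are obtained
from a local bound on $L$, for which a sphere of velocities can be used in place
of the ball in (\ref{old}) (see \cite{BM}). All these results compare a
minimizer with its own reparametrizations, so they need information on $L$ at the
points of the minimizer and in the direction in which it moves.

In Section~\ref{main} we use competitors that leave the minimizer. Let $L_0$ be
the lower semicontinuous convex envelope of $L$ with respect to $u$. We prove
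(Theorem~\ref{T1}) that (\ref{old}) can be replaced by
\begin{equation}\label{new}
\exists\,M,r>0,\quad L_0(x,u)\le M\ \text{ for a.e.\ }x\in B(x_0,r)
\text{ and all }u\in B(0,r).
\end{equation}
In terms of the Hamiltonian $H(x,p):=\sup_u(\langle p,u\rangle-L(x,u))$, this
says that $H(x,p)\ge r|p|-M$ for a.e.\ $x\in B(x_0,r)$ and all $p$. As an
example, let $n\ge2$, let $u_0,\dots,u_n$ be the vertices of a simplex containing
$0$ in its interior, let $W\ge0$ be any finite Borel function, and put
\[
L(x,u_i):=|u_i|^2,\qquad L(x,u):=|u|^2+W(x)\ \text{ for all other }u.
\]
Then (\ref{new}) holds. If $W$ is not locally bounded, then (\ref{old}) fails.
So do the growth conditions just mentioned, since
$L-\langle\nabla_uL,u\rangle=W(x)-|u|^2$ on almost every ray.

We also find the weakest possible hypothesis of this kind. Given a superlinear
Borel function $\Lambda$, possibly infinite, we show (Theorem~\ref{T2}) that all
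finite superlinear Lagrangians $L\le\Lambda$ have only Lipschitz minimizers {\em
if and only if} nearby points $x,x'$ can be joined by curves with
$\int(\Lambda+1)\,dt\le M|x-x'|$, where $M$ is locally uniform. For $n=1$ this is
equivalent to (\ref{new}) for $\Lambda$. For $n\ge2$ it is weaker still, and it
may hold when $\Lambda(x,\cdot)\equiv+\infty$ for a.e.\ $x$. This result
characterizes upper bounds. An individual Lagrangian may have Lipschitz
minimizers for structural reasons, as in \cite{MT,BM}, and our theorems do not
replace those criteria.

The difficulty is that the velocities at which $L$ is small depend only
measurably on $x$, so there is no differential equation that we can solve to
follow them. We first allow the competitors to jump, at a large cost per unit
length. The resulting distance is Lipschitz, and we bound its gradient by means
of Alberti's Lusin type theorem \cite{Al} (Lemma~\ref{Lalb}). Then we fill the
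jumps by an infinite iteration (Lemma~\ref{Lfill}). Curves tangent to a
measurable field on a set of positive length are familiar from geometric measure
theory (see \cite{AM}). The iterated filling of gaps is borrowed from the work of
Bate and Li \cite{BL} and Eriksson-Bique \cite{EB} on Poincar\'e inequalities.

In Section~\ref{DuB} we assume that $L_0$ is essentially bounded on bounded sets,
and we allow $L$ to be infinite and to grow only linearly. We prove a
DuBois-Reymond inequality (Theorem~\ref{T3}) and deduce the optimal form of the
uniform estimate \cite[Theorem 2.2]{DMF} for radial convex bounds
(Theorem~\ref{T4}). In Section~\ref{HJ} we show, under the same assumptions, that
the value function of the Bolza problem is locally Lipschitz and satisfies the
Hamilton-Jacobi inequality with Hamiltonian $H$ almost everywhere
(Theorem~\ref{T5}).

\section{Lipschitz Regularity of Minimizers}\label{main}

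A {\em curve} is an absolutely continuous map $z$ defined on a compact interval.
Its {\em duration} is the length of that interval, and its {\em action} is
$\int L(z,z')\,dt$. Every superlinear $L$ satisfies, for some $m>0$,
\begin{equation}\label{lin}
\forall\,(x,u),\quad L(x,u)+1\ge m(1+|u|).
\end{equation}
The Ma\~n\'e potential \cite{Mane} at energy $1$ is
\[
d_L(x,x'):=\inf\left\{\int_0^T(L(z,z')+1)\,dt\;\Big|\;T\ge0,\ z(0)=x,\
z(T)=x'\right\}.
\]
Let $F\colon\R^k\times\R^k\to[0,+\infty]$ be a Borel function. A locally
Lipschitz function $\varphi$ on an open set $O\subset\R^k$ is {\em dominated by
$F$} if $(\varphi\circ\zeta)'\le F(\zeta,\zeta')$ a.e.\ for every curve $\zeta$
in $O$. An {\em $L$-subsolution} is a Lipschitz function on $\R^n$ dominated by
$L+1$.

We can now state our two main theorems.

\begin{Theorem}\label{T1}
Let $L$ be a finite superlinear Borel function which satisfies (\ref{new}) for
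every $x_0\in\R^n$. Then every minimizer of $L$ is Lipschitz continuous.
\end{Theorem}

\begin{Theorem}\label{T2}
Let $\Lambda\colon\R^n\times\R^n\to[0,+\infty]$ be a superlinear Borel function
and let $x_0\in\R^n$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] for every finite superlinear Borel function $L\le\Lambda$, every
minimizer $y$ of $L$ is Lipschitz near each $t_0\in[a,b]$ with $y(t_0)=x_0$;
\item[(b)] there are $M,\delta>0$ such that $d_\Lambda(x,x')\le M|x-x'|$ for all
$x,x'\in B(x_0,\delta)$;
\item[(c)] there are $M,\delta>0$ such that every $\Lambda$-subsolution is
$M$-Lipschitz on $B(x_0,\delta)$.
\end{itemize}
They hold if $\Lambda$ satisfies (\ref{new}) at $x_0$ and, when $n=1$, only in
this case.
\end{Theorem}

The proofs rest on four lemmas. In the first one we use the following result
\cite[Theorem 1]{Al}: {\em if $f$ is a Borel vector field on a bounded open
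subset of $\R^k$ and $\varepsilon>0$, there is a $C^1$ function whose gradient
equals $f$ outside an open set of measure less than $\varepsilon$.}

\begin{Lemma}\label{Lalb}
If $\varphi$ is dominated by $F$ on $O$, then for a.e.\ $X\in O$ we have
$\langle\nabla\varphi(X),U\rangle\le F(X,U)$ for every $U\in\R^k$.
\end{Lemma}

\begin{pf}
The pairs $(X,U)$ such that $\varphi$ is differentiable at $X$ and
$\langle\nabla\varphi(X),U\rangle>F(X,U)$ form a Borel set. Its projection on $O$
is Lebesgue measurable and carries a measurable selection $U(X)$
\cite[Theorems III.22 and III.23]{CaVa}. Note that $U(X)\ne0$, as $F\ge0$.

Suppose that the projection has positive measure. By Lusin's theorem it contains
a compact set of positive measure on which $U$ is continuous and one of its
coordinates does not vanish. On this set there is a continuous field of
invertible matrices $Q(X)$ with $Q(X)U(X)=e_1$. Alberti's theorem, applied to the
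rows of $Q$, gives a $C^1$ map $\Phi$ with $D\Phi=Q$ on a compact subset $P$ of
positive measure. Near a density point of $P$ the map $\Phi$ is a diffeomorphism
onto an open cube. By Fubini's theorem some segment in this cube, parallel to
$e_1$, meets the image of $P$ in a set of positive length.

The preimage of this segment is a $C^1$ curve $\zeta$ with
$D\Phi(\zeta)\zeta'=e_1$, and $\zeta(s)\in P$ for $s$ in a set of positive
measure. For such $s$ we have $\zeta'(s)=U(\zeta(s))$, and hence
$(\varphi\circ\zeta)'(s)>F(\zeta(s),\zeta'(s))$. This is a contradiction.
\end{pf}

Dominated functions are obtained by truncation. For $N\ge1$ put
\begin{equation}\label{DN}
F_N(X,U):=\min\{F(X,U),N|U|\},\qquad
D_N(X,X'):=\inf\int F_N(\zeta,\zeta')\,ds,
\end{equation}
where the infimum is taken over all curves from $X$ to $X'$, of any duration. The
function $D_N$ satisfies the triangle inequality, and
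$0\le D_N(X,X')\le N|X-X'|$. Thus $\varphi:=D_N(X,\cdot)$ is Lipschitz. Along any
curve,
$\varphi(\zeta(s+h))-\varphi(\zeta(s))\le\int_s^{s+h}F_N(\zeta,\zeta')$, and the
integrand is summable. Therefore $\varphi$ is dominated by $F$.

A {\em broken curve} is a pair $\gamma=(w,\rho)$, where $w$ is a curve in $\R^n$
and $\rho\ge0$ is a summable function on the same interval. Its duration, action,
and {\em defect} are
\[
T(\gamma):=\int\rho\,ds,\qquad
A(\gamma):=\int_{\{\rho>0\}}L(w,w'/\rho)\,\rho\,ds,\qquad
J(\gamma):=\int_{\{\rho=0\}}|w'|\,ds .
\]
They are unchanged if $\gamma$ is moved to another interval by an increasing
affine map $\lambda$, with $\rho$ replaced by $\lambda'\,\rho\circ\lambda$. If
(\ref{lin}) holds, then
\begin{equation}\label{length}
\int(|w'|+\rho)\,ds\le\frac{A(\gamma)+T(\gamma)}{m}+J(\gamma).
\end{equation}
If $J(\gamma)=0$, there is a curve $z$ with the same endpoints, duration, and
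action as $\gamma$. Indeed, a primitive $\sigma$ of $\rho$ maps the measure
$\rho\,ds$ to Lebesgue measure and is injective outside a $\rho\,ds$-negligible
set. So the formula $z'\circ\sigma=w'/\rho$ defines a curve with
$z\circ\sigma=w$.

Let $U$ be an open subset of the parameter interval which contains almost all of
$\{\rho=0\}$. For each component $(\alpha,\beta)$ of $U$, choose a broken curve
from $w(\alpha)$ to $w(\beta)$, so that the sum of all their actions, durations,
and defects is finite. By (\ref{length}), substituting them for $\gamma$ on the
components produces a new broken curve. It agrees with $\gamma$ outside $U$, and
its defect is the sum of the defects of the inserted pieces. We call this
operation {\em patching on $U$}. When $w(\alpha)=w(\beta)$ we always insert a
constant with $\rho=0$.

\begin{Lemma}\label{Lfill}
Let $L\colon\R^n\times\R^n\to[0,+\infty]$ be a Borel function satisfying
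(\ref{lin}), and let $M\ge1$. If every $L$-subsolution is $M$-Lipschitz on
$B(x_0,2\delta)$, then $d_L(x,x')\le4M|x-x'|$ for all $x,x'$ in a neighborhood of
$x_0$.
\end{Lemma}

\begin{pf}
Apply (\ref{DN}) with $F=L+1$ and $N=8M$. For $\xi\ne\xi'$ in $B(x_0,2\delta)$
the function $D_N(\xi,\cdot)$ is a subsolution vanishing at $\xi$, so
$D_N(\xi,\xi')\le M|\xi-\xi'|$. Choose $w$ from $\xi$ to $\xi'$ with
$\int F_N(w,w')\le2M|\xi-\xi'|$, and let $\rho$ be the characteristic function of
$\{F(w,w')\le N|w'|\}$. The broken curve $\gamma=(w,\rho)$ satisfies
\begin{equation}\label{piece}
A(\gamma)+T(\gamma)\le2M|\xi-\xi'|,\qquad J(\gamma)\le\tfrac14|\xi-\xi'|.
\end{equation}

Now let $x,x'\in B(x_0,\delta)$, with $\ell:=|x-x'|>0$ and
$(4M/m+1)\ell\le\delta$. We construct broken curves $\gamma_j=(w_j,\rho_j)$ on
$[0,1]$ from $x$ to $x'$, and decreasing open sets $U_j\subset(0,1)$, such that
$\rho_j>0$ a.e.\ outside $U_j$ and
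\begin{equation}\label{ind}
\int_{U_j}(|w_j'|+\rho_j)\,ds\le2^{-j}\ell,\qquad
A(\gamma_j)+T(\gamma_j)\le4M(1-2^{-j})\ell .
\end{equation}
We start with $w_0$ affine, $\rho_0=0$, and $U_0=(0,1)$. Suppose that $\gamma_j$
and $U_j$ are given. By (\ref{length}) and (\ref{ind}) the length of $w_j$ is at
most $\delta$, so $w_j$ stays in $B(x_0,2\delta)$. We may therefore patch
$\gamma_j$ on $U_j$ with pieces satisfying (\ref{piece}), and we call the result
$\gamma_{j+1}$.

The sum of $|w_j(\beta)-w_j(\alpha)|$ over the components of $U_j$ is at most
$2^{-j}\ell$. Hence $A+T$ increases by at most $2M2^{-j}\ell$, and
$J(\gamma_{j+1})\le2^{-j-2}\ell$. By outer regularity of the measure
$(|w_{j+1}'|+\rho_{j+1})\,ds$, there is an open set $U_{j+1}\subset U_j$
containing $U_j\cap\{\rho_{j+1}=0\}$ for which (\ref{ind}) holds with $j+1$ in
place of $j$.

By (\ref{length}), (\ref{piece}), and (\ref{ind}),
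\[
\|w'_{j+1}-w'_j\|_{L^1}+\|\rho_{j+1}-\rho_j\|_{L^1}\le(2M/m+2)\,2^{-j}\ell .
\]
So $\gamma_j$ converges in $W^{1,1}\times L^1$ to a broken curve
$\gamma=(w,\rho)$ from $x$ to $x'$. Outside $U_j$ it coincides with $\gamma_j$.
By (\ref{ind}), $w'=0$ and $\rho=0$ a.e.\ on $\bigcap_jU_j$. It follows that
$J(\gamma)=0$. Monotone convergence on the sets $[0,1]\setminus U_j$ gives
$A(\gamma)+T(\gamma)\le4M\ell$, and so $d_L(x,x')\le4M\ell$.
\end{pf}

The next lemma compares a minimizer with curves of a different duration. The
difference is compensated by a reparametrization, as in \cite{AAB,DMF}.

\begin{Lemma}\label{Lcomp}
Let $y$ be a minimizer of a finite Borel function $L\ge0$. There are $C,\eta>0$
such that, if $a\le t<t+h\le b$ and $D:=h+d_L(y(t),y(t+h))<\eta$, then
\[
\int_t^{t+h}L(y,y')\,ds\le CD .
\]
\end{Lemma}

\begin{pf}
As $L$ is finite, there are a constant $C_1$ and a set $G\subset[a,b]$ of
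positive measure on which $L(y,2y')\le C_1$. Put $\eta:=|G|/3$. Let $z$ be a
curve from $y(t)$ to $y(t+h)$ with $\int(L(z,z')+1)\le D$. Its duration $\tau$ is
at most $D$, so $G\setminus[t,t+h]$ has a subset $G'$ of measure $2\tau$.

Consider the curve that rests at $y(a)$ for a time $h$ and then follows $y$,
except that it runs twice as fast on $G'$ (that is, $\rho=\frac12$ there) and
follows $z$ instead of $y|_{[t,t+h]}$. Its duration is
$h+(b-a-h)-\tau+\tau=b-a$. The minimality of $y$ gives
\[
\int_t^{t+h}L(y,y')\,ds\le hL(y(a),0)+C_1\tau+D\le(L(y(a),0)+C_1+1)D ,
\]
as required.
\end{pf}

\begin{Lemma}\label{Lex}
If condition (c) of Theorem~\ref{T2} fails, then so does condition (a).
\end{Lemma}

\begin{pf}
We may assume that $x_0=0$. Let $m$ be as in (\ref{lin}) for $\Lambda$. Every
$m$-Lipschitz function is a $\Lambda$-subsolution. Minima and averages of two
subsolutions are subsolutions. Since $\Lambda+1\ge0$, so is $g\circ\varphi$ when
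$\varphi$ is a subsolution and $g$ is nondecreasing and $1$-Lipschitz.

\smallskip
{\em Step 1: the path.} As (c) fails, there are subsolutions $\varphi_j$ and
points of differentiability $x_j\ne0$ with $x_j\to0$ and
$|\nabla\varphi_j(x_j)|\to\infty$. Along a subsequence the directions of $x_j$
and $\nabla\varphi_j(x_j)$ converge to unit vectors $\omega$ and $\nu$. Choose a
unit vector $e$ with $\langle e,\nu\rangle>0$ and $\langle e,\omega\rangle\ne0$,
and put $s_j:=\langle x_j,e\rangle$. After a further extraction, the $s_j$ have
the same sign, $|x_j|/|s_j|$ is bounded, and
\[
0<|s_{j+1}|\le\tfrac14|s_j|,\qquad\langle\nabla\varphi_j(x_j),e\rangle>j .
\]
The intervals $I_j:=[s_j-\frac14|s_j|,s_j+\frac14|s_j|]$ are disjoint, and
${\rm dist}(I_j,I_{j+1})\ge\frac7{16}|s_j|$. Let $I$ be the compact interval with
endpoints $0$ and $\frac54s_1$. Define $\chi\colon I\to\R^n$ by $\chi(0):=0$, by
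$\chi(s):=x_j+(s-s_j)e$ on $I_j$, and by affine interpolation between consecutive
intervals. Then $\chi$ is Lipschitz, with constant $\Gamma$ say, and
$\langle\chi(s),e\rangle=s$.

\smallskip
{\em Step 2: a function that increases along the path.} Fix $j$ and let
$f:=\varphi_j\circ\chi$ on $I_j$. Since $f$ is Lipschitz and $f'(s_j)>j$, the set
$\{f'>j\}$ has positive measure. Hence, for some $r_j>0$, the closed set
\[
S:=\left\{s\;\Big|\;[s-2r_j,s+2r_j]\subset I_j,\ \
\frac{f(s')-f(s)}{s'-s}\ge j\ \text{ for }0<|s'-s|\le2r_j\right\}
\]
has positive measure. Let $\sigma_j$ be a density point of $S$. Let
$S_j:=S\cap[\sigma_j-r,\sigma_j+r]$, with $0<r\le r_j/2$ so small that
$|f(S_j)|\le mr_j/4$. Define
\[
g_j(v):=|f(S_j)\cap(-\infty,v]|,\qquad
\psi_j(x):=\min\left\{g_j(\varphi_j(x)),\ \frac m2\,
(r_j-|x-\chi(\sigma_j)|)^+\right\}.
\]
Then $\psi_j$ is a nonnegative subsolution which vanishes outside the ball
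$B_j:=B(\chi(\sigma_j),r_j)$.

If $|s-\sigma_j|\le r_j$ and $s'\in S_j$, then $f(s')\le f(s)$ if and only if
$s'\le s$. Therefore
\[
g_j(f(s))=|f(S_j\cap(-\infty,s])|=\int_{S_j\cap(-\infty,s]}f'\,ds'
\qquad\text{for }|s-\sigma_j|\le r_j .
\]
This function is nondecreasing, and it equals $\psi_j(\chi(s))$ for
$|s-\sigma_j|\le r_j/2$. Thus $(\psi_j\circ\chi)'\ge-m/2$ a.e.\ on $I$, and
$(\psi_j\circ\chi)'\ge j$ a.e.\ on $S_j$.

Since $\langle x,e\rangle\in I_j$ on $B_j$, the balls $B_j$ are disjoint, do not
contain $0$, and accumulate only at $0$. Put
\[
\varphi(x):=\frac12\Big(m\langle x,e\rangle+\sum_j\psi_j(x)\Big).
\]
This function is continuous on $\R^n$, and near every $x\ne0$ it coincides with a
subsolution. The derivative $q:=(\varphi\circ\chi)'$ satisfies $q\ge m/4$ a.e.\
on $I$ and $q\ge j/2$ a.e.\ on $S_j$. The function $\varphi\circ\chi$ is
continuous, increasing, and locally Lipschitz away from $0$, so it is absolutely
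continuous on $I$.

\smallskip
{\em Step 3: the Lagrangian.} Let $K:=32/m^2$, and let $t(\cdot)$ be a primitive
of $1/(Kq)$ on $I$. It is Lipschitz and has positive derivative a.e., so its
inverse $s\colon[a,b]\to I$ is absolutely continuous. The curve
$y:=\chi\circ s$ satisfies
\[
y'=Kq(s)\chi'(s),\qquad(\varphi\circ y)'=Kq(s)^2\ge2\qquad\text{a.e.}
\]
In particular $|y'|\ge Kj/2$ a.e.\ on $t(S_j)$, a set of positive measure. Thus
$y$ is not Lipschitz near $t_0:=t(0)$, and $y(t_0)=0$. With
$\Theta_0(u):=|u|^2/(2K\Gamma^2)$ we also have
\begin{equation}\label{cal}
\Theta_0(y')\le\tfrac12Kq(s)^2\le(\varphi\circ y)'-1\qquad\text{a.e.}
\end{equation}
Let $d^+\varphi(x)(u):=\limsup_{h\to0+}(\varphi(x+hu)-\varphi(x))/h$ for
$x\ne0$, let $d^+\varphi(0)(u):=0$, and define
\[
L(x,u):=\min\big\{\Lambda(x,u),\ \max\{d^+\varphi(x)(u)-1,\ \Theta_0(u)\}\big\}.
\]
This is a finite superlinear Borel function, and $L\le\Lambda$.

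Let $z$ be any curve on $[a,b]$. Almost everywhere on $\{z\ne0\}$ we have both
$(\varphi\circ z)'=d^+\varphi(z)(z')$ and
$(\varphi\circ z)'\le\Lambda(z,z')+1$. Hence $(\varphi\circ z)'\le L(z,z')+1$
there. We integrate over $[a,b]$ if $z$ does not vanish. Otherwise we integrate
up to the first zero of $z$ and from its last zero, using the continuity of
$\varphi$. In both cases
\[
\varphi(z(b))-\varphi(z(a))\le\int_a^b(L(z,z')+1)\,dt .
\]
By (\ref{cal}), $L(y,y')+1\le(\varphi\circ y)'$ a.e., so equality holds for
$z=y$. Therefore $y$ is a minimizer of $L$, and (a) fails.
\end{pf}

\begin{pf}[Proof of Theorem \ref{T2}]
Lemma~\ref{Lex} shows that (a) implies (c), and Lemma~\ref{Lfill} shows that (c)
implies (b). Assume (b), and let $L$, $y$, and $t_0$ be as in (a). Since
$d_L\le d_\Lambda$, we can divide the inequality of Lemma~\ref{Lcomp} by $h$ and
let $h\to0+$. This gives
\[
\Theta(y'(t))\le L(y(t),y'(t))\le C(1+M|y'(t)|)
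\]
for a.e.\ $t$ near $t_0$. By (\ref{super}), $y'$ is essentially bounded near
$t_0$, which proves (a).

Suppose that $\Lambda$ satisfies (\ref{new}) at $x_0$, and let $\varphi$ be a
$\Lambda$-subsolution. By Lemma~\ref{Lalb}, for a.e.\ $x$ the affine function
$u\mapsto\langle\nabla\varphi(x),u\rangle-1$ lies below $\Lambda(x,\cdot)$, and
hence below its convex envelope. Therefore $|\nabla\varphi|\le(M+1)/r$ a.e.\ on
$B(x_0,r)$, and (c) holds.

Finally, let $n=1$ and assume (c). The functions
$k_\pm(x):=\inf_{v>0}(\Lambda(x,\pm v)+1)/v$ are Lebesgue measurable by the
projection theorem. The primitives of $\pm\min\{k_\pm,M+1\}$ are subsolutions, so
$k_\pm\le M$ a.e.\ near $x_0$. For a.e.\ such $x$ there are $v_\pm>0$ with
$\Lambda(x,\pm v_\pm)+1\le(M+1)v_\pm$. Then $v_\pm\ge1/(M+1)$. By superlinearity
$v_\pm$, and hence $\Lambda(x,\pm v_\pm)$, are bounded independently of $x$. This
gives (\ref{new}).
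\end{pf}

\begin{pf}[Proof of Theorem \ref{T1}]
Apply Theorem~\ref{T2} with $\Lambda=L$ at each point $y(t)$, and use the
compactness of $[a,b]$.
\end{pf}

\begin{Corollary}
For a set $E\subset\R^n$ the following are equivalent:
\begin{itemize}
\item[(i)] every finite superlinear Borel function $L$ with
$L(\cdot,u)\in L^\infty_{\rm loc}(\R^n)$ for each $u\in E$ has only Lipschitz
minimizers;
\item[(ii)] $0$ is an interior point of the convex hull of $E$.
\end{itemize}
\end{Corollary}

\begin{pf}
If (ii) holds for $E$, it holds for a finite subset of $E$, and (\ref{new})
follows. Otherwise there is $e\ne0$ with $\langle u,e\rangle\le0$ on $E$. Let
$\Lambda(x,u):=|u|^2$ if $\langle u,e\rangle\le0$, and $\Lambda(x,u):=+\infty$ if
not. Then $d_\Lambda(0,he)=+\infty$ for $h>0$, and Theorem~\ref{T2} gives a
counterexample to (i).
\end{pf}

\begin{Remark}{\rm
For $n\ge2$ it is enough to bound $L$ over a negligible set of positions. Let
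$\Lambda(x,\pm e_i):=1$ when $x$ lies on a line parallel to $e_i$ through a point
of $\mathbb Q^n$, and let $\Lambda:=+\infty$ elsewhere. Any two points $x,x'$ are
joined along these lines by a possibly infinite polygonal path, of length at most
$C(n)|x-x'|$. So (b) holds everywhere, while (\ref{new}) holds nowhere.

Lemma~\ref{Lcomp} also covers a bound $L(y(t),u)\le M$ for $|u|=r$ imposed only
along the minimizer. Indeed, the broken curve $(y,|y'|/r)$ shows that
$d_L(y(t),y(t+h))\le\frac{M+1}r\int_t^{t+h}|y'|\,ds$.}
\end{Remark}

\begin{Remark}{\rm
The other two hypotheses of Theorem~\ref{T1} cannot be dropped. Let $\Theta\ge0$
be a locally bounded Borel function which is not superlinear. There are $k>0$, a
unit vector $e$, and an unbounded sequence $(u_j)$ with
$\Theta(u_j)\le k\langle u_j,e\rangle$. Every curve whose velocities belong to
this sequence is a minimizer of $\max\{\Theta(u),k\langle u,e\rangle\}$, and such
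a curve need not be Lipschitz.

As for finiteness, let $n=1$, $L(x,u):=u^2$ if $|u|\le1+|x|^{-1/2}$, and
$L:=+\infty$ otherwise. The increasing solution of $y'=1+y^{-1/2}$, $y(0)=0$, is
the only curve of finite action with its boundary data, and it is not Lipschitz.}
\end{Remark}

\section{DuBois-Reymond Inequalities and Optimal Constants}\label{DuB}

From now on $L\colon\R^n\times\R^n\to[0,+\infty]$ is a Borel function, and we use
the following hypotheses:

\medskip\noindent
({\bf B1}) $L$ satisfies (\ref{lin}) for some $m>0$;

\medskip\noindent
({\bf B2}) for every $R>0$ there is $M_R$ such that $L_0(x,u)\le M_R$ for a.e.\
$x\in B(0,R)$ and all $u\in B(0,R)$.

\medskip\noindent
Under ({\bf B2}) the function
\[
L^\sharp(x,u):=\lim_{\delta\to0+}\ \esssup_{|\xi-x|<\delta}L_0(\xi,u)
\]
is locally bounded, convex in $u$, and upper semicontinuous in $x$.

\begin{Theorem}\label{T3}
Assume $({\bf B1})$ and $({\bf B2})$, and let $y$ be a minimizer of $L$. Then
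there are a constant $c\in\R$ and a bounded measurable function
$p\colon[a,b]\to\R^n$ such that, for a.e.\ $t\in[a,b]$,
\begin{equation}\label{dbr}
L(y(t),y'(t))-\langle p(t),y'(t)\rangle\ \le\ c\ \le\
\inf_{u\in\R^n}\big(L^\sharp(y(t),u)-\langle p(t),u\rangle\big).
\end{equation}
In particular, if $L$ is superlinear, then $y$ is Lipschitz continuous, even when
$L$ is not finite.
\end{Theorem}

If $L_0$ is upper semicontinuous in $x$, then $L^\sharp\le L_0\le L$, and both
inequalities in (\ref{dbr}) are equalities. In this case $L(y,y')=L_0(y,y')$,
$p\in\partial_uL_0(y,y')$, and $H(y,p)=-c$ a.e. This is the conclusion of
\cite[Theorem 3.2]{DMF}, obtained without its assumptions along the minimizer.

To state the optimal estimate, fix convex nondecreasing functions
$\theta,\psi\colon\R_+\to\R_+$, with $\theta\le\psi$ and $\theta$ unbounded. Let
$\mathcal C(\theta,\psi)$ be the class of Borel Lagrangians such that
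\[
L(x,u)\ge\theta(|u|)\ \text{ for all }x,u,\qquad
L_0(x,u)\le\psi(|u|)\ \text{ for a.e.\ }x\text{ and all }u .
\]
An interval $[v_1,v_2]\subset\R_+$ is {\em admissible} if the chord of the graph
of $\theta$ over it lies nowhere above the graph of $\psi$. For $\mu>\theta(0)$
put
\[
K(\mu):=\sup\{v_2\;|\;[v_1,v_2]\text{ is admissible for some }v_1\le v_2
\text{ with }\theta(v_1)<\mu\}.
\]

\begin{Theorem}\label{T4}
If $y$ is a minimizer of some $L\in\mathcal C(\theta,\psi)$, then any two points
of the essential range of $|y'|$ are the endpoints of an admissible interval.
Conversely, the endpoints of any admissible interval form the essential range of
$|y'|$ for some such minimizer. Moreover, $K(\mu)$ is the supremum of the
Lipschitz constants of all minimizers of all $L\in\mathcal C(\theta,\psi)$ whose
action is less than $\mu(b-a)$.
\end{Theorem}

For the proofs we need to construct competitors of prescribed duration. By
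Lemmas~\ref{Lalb} and~\ref{Lfill}, which do not require superlinearity,
({\bf B1}) and ({\bf B2}) imply that $d_L$ is locally bounded by a multiple of
the Euclidean distance. Subdividing segments, we find for every $R>0$ a constant
$C_R\ge1$ with $d_L(x,x')\le C_R|x-x'|$ on $B(0,R)$.

\begin{Lemma}\label{Lclose}
Assume $({\bf B1})$ and $({\bf B2})$. Let $\gamma=(w,\rho)$ be a broken curve in
$B(0,R)$, let $\varepsilon>0$, and put $\kappa:=3C_R(J(\gamma)+\varepsilon)$.
There is a curve with the same endpoints whose action is at most
$A(\gamma)+\kappa$ and whose duration differs from $T(\gamma)$ by at most
$\kappa$.
\end{Lemma}

\begin{pf}
Choose an open set $U$ containing almost all of $\{\rho=0\}$, with
$\int_U(|w'|+\rho)\le J(\gamma)+\varepsilon$. Patch $\gamma$ on $U$ with curves
for which the sum of action and duration is at most $2C_R|w(\beta)-w(\alpha)|$.
The result has zero defect and satisfies both estimates.
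\end{pf}

Let $\mathcal A_T(x,x')$ be the infimum of the action over all curves of duration
$T$ from $x$ to $x'$. The following estimate is of the same nature as the
relaxation results of \cite{ABV}, but it uses no upper bound on $L$ itself.

\begin{Lemma}\label{Lrel}
Assume $({\bf B1})$ and $({\bf B2})$. Let $\Omega$ be an open ball, and let
$\Psi(u):=\esssup_{\xi\in\Omega}L_0(\xi,u)$. Then
\[
\forall\,x,x'\in\Omega,\ \forall\,T>0,\qquad
\mathcal A_T(x,x')\le T\,\Psi\Big(\frac{x'-x}T\Big).
\]
\end{Lemma}

\begin{pf}
The function $\Psi$ is finite and convex, hence continuous. Let $v:=(x'-x)/T$. We
first prove the following claim: {\em for every $\varepsilon>0$ there is a curve
from $x$ to $x'$ with action at most $T\Psi(v)+\varepsilon$, whose duration
differs from $T$ by less than $\varepsilon$.}

On $\R^{1+n}$ let $F((t,\xi),(\tau,u)):=L(\xi,u)$ if $\tau=1$, and $F:=+\infty$
otherwise. Let $\varphi:=D_N((0,x),\cdot)$, as in (\ref{DN}). By
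Lemma~\ref{Lalb}, for a.e.\ $(t,\xi)$ the affine function
$u\mapsto\varphi_t+\langle\varphi_\xi,u\rangle$ lies below $L(\xi,\cdot)$, and
hence below $L_0(\xi,\cdot)$. Therefore
$\varphi_t+\langle\varphi_\xi,v\rangle\le\Psi(v)$ a.e.\ on $\R\times\Omega$.
Fubini's theorem and the continuity of $\varphi$ give
$\varphi(T,x')\le T\Psi(v)$.

Choose $\zeta=(\sigma,w)$ from $(0,x)$ to $(T,x')$ with
$\int F_N(\zeta,\zeta')\le T\Psi(v)+1/N$, and put $Q:=T\Psi(v)+1$. On the set
$G:=\{F(\zeta,\zeta')\le N|\zeta'|\}$ we have $\sigma'=1$, and the integral of
$|\zeta'|$ outside $G$ is at most $Q/N$. So $\gamma:=(w,1_G)$ satisfies
\[
A(\gamma)\le T\Psi(v)+1/N,\qquad J(\gamma)\le Q/N,\qquad|T(\gamma)-T|\le Q/N .
\]
By (\ref{length}), $w$ stays in a ball independent of $N$. The claim follows from
Lemma~\ref{Lclose} for $N$ large.

Given $\tau>0$, the claim provides a loop based at $x'$ with duration in
$(\tau/2,\tau)$ and action at most $\tau(\Psi(0)+1)$. We repeat this construction
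with the remaining time in place of $\tau$, infinitely many times. The loops have
total duration $\tau$ and total action at most $2\tau(\Psi(0)+1)$. By (\ref{lin})
their total length is finite, so together they form a closed curve based at $x'$.

Finally, apply the claim with $T'<T$ in place of $T$ and with
$\varepsilon=T-T'$. Appending a closed curve that brings the duration to $T$, we
obtain
\[
\mathcal A_T(x,x')\le T'\,\Psi\Big(\frac{x'-x}{T'}\Big)+(T-T')(4\Psi(0)+5).
\]
It remains to let $T'\to T$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{T3}]
Write $\ell(t):=L(y(t),y'(t))$ and $f(t,s):=sL^\sharp(y(t),y'(t)/s)$ for $s>0$.
Let $Z$ be the set of Lebesgue points of $\ell$ in $(a,b)$ at which $y$ is
differentiable. For $t\in Z$, Lemma~\ref{Lrel} on small balls centered at $y(t)$
gives
\[
\limsup_{h\to0+}\frac{\mathcal A_{sh}(y(t),y(t+h))}h\le f(t,s),\qquad
\limsup_{h\to0+}\frac{\mathcal A_{sh}(y(t-h),y(t))}h\le f(t,s).
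\]
Let $t_1,t_2\in Z$ and $s_1>1>s_2>0$, and put $h_i:=\varepsilon/|s_i-1|$. For
small $\varepsilon$ the intervals $[t_1-h_1,t_1]$ and $[t_2,t_2+h_2]$ do not
overlap. Replace $y$ on them by curves with the same endpoints and with durations
$s_1h_1$ and $s_2h_2$. The total duration does not change, so the action cannot
decrease. Dividing by $\varepsilon$ and letting $\varepsilon\to0+$, we get
\[
\frac{f(t_2,s_2)-\ell(t_2)}{s_2-1}\le\frac{f(t_1,s_1)-\ell(t_1)}{s_1-1}.
\]
Let $c\in\R$ lie between the supremum of the left hand side and the infimum of
the right hand side. Then $\ell(t)-c\le f(t,s)-cs$ for all $t\in Z$ and $s\ne1$,
and by continuity also for $s=1$.

Fix $t\in Z$ and put $g(v):=L^\sharp(y(t),vy'(t))-c$ for $v\in\R$. We have shown
that $q:=\inf_{v>0}g(v)/v\ge\ell(t)-c$. In particular $g(0)\ge0$, and $q=0$ if
$y'(t)=0$. For $v<0<v'$, convexity and $g(0)\ge0$ give $g(v)/|v|\ge-g(v')/v'$.
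Hence $g(v)\ge qv$ for all $v\in\R$. By the Hahn-Banach theorem there is
$p\in\R^n$ with $\langle p,y'(t)\rangle=q$ and
$\langle p,u\rangle\le L^\sharp(y(t),u)-c$ for all $u$. This is (\ref{dbr}) at
$t$.

It suffices to test the second inequality of (\ref{dbr}) on rational $u$, so $p$
can be chosen measurable in $t$ \cite[Theorem III.22]{CaVa}. Testing it on unit
vectors shows that $p$ is bounded. If $L$ is superlinear, then
$\Theta(y')\le c+|p||y'|$ shows that $y'$ is essentially bounded.
\end{pf}

\begin{pf}[Proof of Theorem \ref{T4}]
Every $L\in\mathcal C(\theta,\psi)$ satisfies ({\bf B1}) and ({\bf B2}), and
$L^\sharp(x,u)\le\psi(|u|)$. Let $c$ and $p$ be given by Theorem~\ref{T3}, and
let $k:=\esssup|p|$. By (\ref{dbr}), $c+kv\le\psi(v)$ for all $v\ge0$, and
\[
\theta(|y'|)\le L(y,y')\le c+k|y'|\qquad\text{a.e.}
\]
Thus $\theta(v)\le c+kv$ on the essential range of $|y'|$, which proves the first
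assertion. If the action is less than $\mu(b-a)$, then $v_1:=\essinf|y'|$
satisfies $\theta(v_1)<\mu$. Therefore $\esssup|y'|\le K(\mu)$.

Conversely, let $[v_1,v_2]$ be admissible. Let $\lambda$ be the affine function
whose graph contains the chord, or the right tangent to $\theta$ if $v_1=v_2$. It
is nondecreasing, and $\lambda\le\theta$ outside $[v_1,v_2]$. Hence
$L(x,u):=\max\{\theta(|u|),\lambda(|u|)\}$ belongs to $\mathcal C(\theta,\psi)$.
Let $y$ move in a fixed direction, with speed $v_2$ on a subinterval of $[a,b]$
and speed $v_1$ elsewhere. For every curve $z$ on $[a,b]$ with the same
endpoints,
\[
\int_a^bL(z,z')\,dt\ge\int_a^b\lambda(|z'|)\,dt\ge
(b-a)\,\lambda\Big(\frac{|y(b)-y(a)|}{b-a}\Big)=\int_a^bL(y,y')\,dt .
\]
So $y$ is a minimizer with Lipschitz constant $v_2$. If $\theta(v_1)<\mu$ and the
subinterval is short, its action is less than $\mu(b-a)$.
\end{pf}

\begin{Remark}{\rm
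Let $\theta(v)=\alpha v^2$ and $\psi(v)=\beta v^2$, with $0<\alpha\le\beta$. Then
$[v_1,v_2]$ is admissible if and only if
$\alpha(v_1+v_2)^2\le4\beta v_1v_2$. Every minimizer therefore satisfies
\[
\esssup|y'|\le\frac{(\sqrt\beta+\sqrt{\beta-\alpha})^2}{\alpha}\,\essinf|y'|,
\]
and the constant is attained. In general the proof shows that, within
$\mathcal C(\theta,\psi)$, the worst case is already given by convex Lagrangians
independent of $x$.}
\end{Remark}

\section{Hamilton-Jacobi Inequalities}\label{HJ}

Let $g\colon\R^n\to[0,+\infty]$ be any function with $g\not\equiv+\infty$. The
value function of the Bolza problem is
\[
V(t,x):=\inf\left\{\int_0^tL(y,y')\,ds+g(y(t))\;\Big|\;
y\in W^{1,1}(0,t;\R^n),\ y(0)=x\right\}.
\]
Its local Lipschitz continuity is proved in \cite[Theorem 4.4]{DMF} when $L$ is
superlinear and locally bounded and the infimum is always attained. For results
without attainment, or with slower growth, see \cite{Da,BM2}. None of these three
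assumptions is needed below.

\begin{Theorem}\label{T5}
Assume $({\bf B1})$ and $({\bf B2})$. Then $V$ is finite and locally Lipschitz on
$(0,+\infty)\times\R^n$, and $V_t+H(x,-V_x)\le0$ almost everywhere.
\end{Theorem}

\begin{pf}
Let $Q\subset(0,+\infty)\times\R^n$ be compact and convex. By Lemma~\ref{Lrel},
$V$ is bounded on $Q$. Let $(t_1,x_1),(t_2,x_2)\in Q$, with
$h:=|t_1-t_2|+|x_1-x_2|\in(0,t_2/3]$. Let $z$ be a curve that realizes
$V(t_2,x_2)$ up to an error $h$. By (\ref{lin}) its length is bounded by a
constant $R$ that depends only on $L$, $g$, and $Q$.

The interval $[0,t_2]$ contains at least $t_2/(6h)$ nonoverlapping intervals of
length $3h$. On one of them the displacement of $z$ is at most $6Rh/t_2$. Replace
$z$ on that interval by a curve with the same endpoints and duration
$2h+t_1-t_2\in[h,3h]$. Precede the result by a curve from $x_1$ to $x_2$ of
duration $h$. The total duration is now $t_1$. The two new pieces have bounded
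endpoints and bounded mean velocities. By Lemma~\ref{Lrel} they can be chosen
with total action at most $Ch$, where $C$ depends only on $L$, $g$, and $Q$.
Hence $V(t_1,x_1)\le V(t_2,x_2)+(C+1)h$. By symmetry and subdivision of segments,
$V$ is Lipschitz on $Q$.

Now let $F((t,x),(\tau,u)):=L(x,u)$ if $\tau=-1$, and $F:=+\infty$ otherwise. We
show that $-V$ is dominated by $F$. Let $\zeta=(\sigma,z)$ be a curve in
$(0,+\infty)\times\R^n$, let $k\in\mathbb N$, and let
$G:=\{\sigma'=-1,\ L(z,z')\le k\}$. For a.e.\ $s\in G$, the broken curve
$(z,1_G)$ on $[s,s+h]$ has duration $h+o(h)$, defect $o(h)$, and action
$hL(z(s),z'(s))+o(h)$. By Lemma~\ref{Lclose} there is a curve from $z(s)$ to
$z(s+h)$ with duration $\tau_h=h+o(h)$ and action at most
$hL(z(s),z'(s))+o(h)$. The definition of $V$ then gives
\[
V(\sigma(s+h)+\tau_h,z(s))\le hL(z(s),z'(s))+o(h)+V(\zeta(s+h)).
\]
Since $\sigma(s+h)+\tau_h=\sigma(s)+o(h)$ and $V$ is locally Lipschitz, we obtain
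$-(V\circ\zeta)'\le L(z,z')$ a.e.\ on $G$. As $k$ is arbitrary, $-V$ is dominated
by $F$. By Lemma~\ref{Lalb}, for a.e.\ $(t,x)$ we have
$V_t-\langle V_x,u\rangle\le L(x,u)$ for all $u\in\R^n$, which is the required
inequality.
\end{pf}

\end{document}
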